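\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dH}{\dot H}
\newcommand{\dB}{\dot B}
\newcommand{\cE}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Global small solutions to 3-D MHD system: a short proof]
{A short proof of global wellposedness for the three-dimensional
non-resistive MHD system near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

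\begin{abstract}
In this paper, we give a short proof of the theorem of Xu and Zhang on global
small solutions to the 3-D incompressible viscous MHD system without magnetic
diffusion. We keep their hypotheses and recover all their estimates, including
the $L^1$ in time bound for the velocity at the top order. That bound is
obtained here from one energy in isotropic Sobolev spaces, taken with two time
weights on either side of the critical weight $t^{1/2}$. The pressure is
estimated in the Eulerian coordinates, where it is an explicit quadratic
expression, and the initial Lagrangian map is read off from the flow of the
initial magnetic field. The nonlinear analysis then reduces to one product
inequality. No anisotropic function space is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the three-dimensional
incompressible magneto-hydrodynamical (MHD) system with viscosity and no
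resistivity,
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tb+u\cdot\na b=b\cdot\na u,\qquad (t,x)\in\R^+\times\R^3,\\
&\p_tu+u\cdot\na u-\Delta u+\na\Pi=-\tfrac12\na|b|^2+b\cdot\na b,\\
&\dv u=\dv b=0,\\
&b|_{t=0}=b_0,\quad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
near the steady state $(b,u)=(e_3,0)$, where $e_3=(0,0,1)^T$. The unknowns are
the magnetic field $b$, the velocity $u$ and the pressure $\Pi$. The system
describes a fluid which conducts so well that the magnetic lines are carried
along by the flow.

\medbreak
With a Laplacian in the first equation, the wellposedness theory goes back to
Duvaut and Lions \cite{DL} and to Sermange and Temam \cite{ST}. Without it
there are still local solutions \cite{FMRR}, but any damping of $b$ has to come
from the coupling with $u$. Lin and P.~Zhang \cite{LZ} exploited this coupling
for a 3-D model, and Lin and T.~Zhang \cite{LTZ} simplified their argument. The
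2-D system was solved near equilibrium by Lin, Xu and Zhang \cite{LXZ} under an
admissibility condition on $b_0$, which was later removed in \cite{RWXZ}. The
corresponding 3-D result, Theorem \ref{main} below, is due to Xu and Zhang
\cite{XZ}. Abidi and Zhang \cite{AZ} then proved global existence without
admissibility for compactly supported perturbations of $e_3$, and Deng and
Zhang \cite{DZ} obtained optimal decay by a Nash--Moser scheme. We refer to
\cite{TW} for a slab and to \cite{PZZ} for periodic boxes.

\medbreak
In suitable Lagrangian coordinates, \eqref{MHD} takes the form
\begin{equation}\label{lin}
Y_{tt}-\Delta Y_t-\p_3^2Y=f,\qquad Y|_{t=0}=Y_0,\quad Y_t|_{t=0}=Y_1,
\end{equation}
and the main task is to show that $\na^2Y_t$ is integrable in time. In
\cite{XZ} this is done in anisotropic Besov spaces. The argument requires
product laws in those spaces, an elliptic equation with variable coefficients
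for the pressure, and a cancellation in the source of that equation.

The closest work to ours, and the simplest earlier approach that we know, is
that of Cai, Han and Zhao \cite{CHZ}. They prove global existence for
admissible data which are small in $H^3$. Their method combines energies with
the weights $1$, $1+t$ and $(1+t)^2$, the last one for derivatives along the
background field, with anisotropic Sobolev inequalities. They keep the
Lagrangian equation for the pressure and take the initial map from \cite{XZ}.
Their theorem needs no $L^p$ hypothesis, but it does not contain Theorem
\ref{main}. Indeed \eqref{small} does not make $u_0$ small in $H^3$ when
$s_1<2$, and their weight on the top order norm of $Y_t$ just fails to give
integrability in time.

\medbreak
Our proof rests on three observations.

(1) The weight $t^{(1-\e)/2}$ can be put on the basic energy estimate for
\eqref{lin} at no cost. The weight $(1+t)^{(1+\e)/2}$, which gives
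integrability in time, costs a small fraction of a derivative and a little
$L^q$ integrability with $q<2$. We use the first weight at a slightly higher
regularity than the second, and the two estimates close together.

(2) The total pressure is a singular integral of a quadratic expression in
$(u,b-e_3)$. Our norms are stable under the Lagrangian change of variables, so
the pressure can be estimated before this change is made.

(3) The initial map is $\lim_{R\to\infty}\Phi_R(y-Re_3)$, where $\Phi_t$ is
the flow of $b_0$. It is automatically a volume preserving diffeomorphism, and
the linear transport estimate gives its regularity.

\medbreak
Several ingredients are borrowed. The Lagrangian formulation comes from
\cite{LXZ,XZ}, and the functional $G$ of Section \ref{sec4} is a variant of one
used there. Coordinates built from the magnetic lines and the quadratic form of
the pressure appear in \cite{AZ}, and time weights for \eqref{lin} in
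\cite{CHZ}. Pairing a growing high norm with a decaying low norm is the
two-tier method of Guo and Tice \cite{GT}, which was applied to MHD in
\cite{TW}. In Lemma \ref{mode} we use the energy method in Fourier space
\cite{UKS}, a negative power of time as a source of dissipation \cite{HK}, and
Fourier splitting \cite{Sch}.

\medbreak
The statement requires the following notion from \cite{LXZ,XZ}.

\begin{defi}\label{adm}
Let $\Phi_t$ be the flow of a bounded Lipschitz vector field $b_0$. A function
$g$ and the field $b_0$ are said to be admissible on $\Omega\subset\R^3$ if
$\int_\R g(\Phi_t(x))\,dt=0$ for every $x\in\Omega$.
\end{defi}

\begin{thm}[Theorem 1.1 of \cite{XZ}]\label{main}
Fix $s_1>\frac54$, $s_2\in(-\frac12,-\frac14)$, $p\in(\frac32,2)$ and $K>0$.
There are constants $c_0,C>0$ with the following property. Let $s\geq s_1+2$,
and let $b_0,u_0$ be divergence free vector fields with $b_0-e_3\in H^s$,
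$\na u_0\in H^{s-1}$ and
\begin{equation}\label{small}
\eta:=\|b_0-e_3\|_{B^{s_1+\frac3p+\frac12}_{p,1}}
+\|u_0\|_{\dH^{s_2}\cap\dB^{\frac3p-1}_{p,1}}
+\|\na u_0\|_{B^{s_1+\frac3p-\frac32}_{p,1}}\leq c_0 .
\end{equation}
Suppose that $\Supp(b_0-e_3)\subset\R^2\times[-K,K]$, and that $b_0-e_3$ and
$b_0$ are admissible on $\R^2\times\{0\}$. Then \eqref{MHD} has a global
solution, unique up to a constant in the pressure, with
\begin{equation}\label{class}
\begin{gathered}
b-e_3,\ u\in C([0,\infty);H^s),\qquad \na\Pi\in C([0,\infty);H^{s-1}),\\
u\in L^2_{\rm loc}([0,\infty);\dH^{s+1}).
\end{gathered}
\end{equation}
This solution satisfies
\begin{equation}\label{est}
\begin{split}
&\|(b-e_3,u)\|_{L^\infty(\R^+;\dH^{s_1+1}\cap\dH^{s_2})}
+\|b-e_3\|_{L^2(\R^+;\dH^{s_1+1}\cap\dH^{s_2+1})}\\
&\quad+\|u\|_{L^2(\R^+;\dH^{s_1+2}\cap\dH^{s_2+1})}
+\|u\|_{L^1(\R^+;\dH^{s_1+2}\cap\dB^{\frac52}_{2,1})}\\
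&\quad+\|\na\Pi\|_{L^2(\R^+;\dH^{s_1}\cap\dH^{s_2})}\leq C\eta .
\end{split}
\end{equation}
\end{thm}

\begin{rmk}
(1) The constants depend on $K$, as they do in \cite{XZ} through the
construction of the initial map. They depend neither on $s$ nor on the $H^s$
norm of the data.

(2) The proof uses only $s_1>\frac12$, $s_2\in[-\frac12,0)$ and $p\in(1,2)$,
and it never uses the $\dB^{3/p-1}_{p,1}$ norm of $u_0$. It also shows that
$(b-e_3,u)$ is bounded in $H^s$ uniformly in time, and that
$\|\na(b,u)(t)\|_{H^{s_1}}\leq C\eta(1+t)^{-(1+\e)/2}$ for some $\e>0$.
\end{rmk}

\noindent{\bf Notation.} All function spaces are over $\R^3$, and the norm of
an intersection is the sum of the norms. We write $L^r_T(F)$ for $L^r(0,T;F)$,
$\w\xi$ for $(1+|\xi|^2)^{1/2}$ and $\xi_h$ for $(\xi_1,\xi_2)$. Besov spaces
and the dyadic blocks $\Delta_j$, $\dot\Delta_j$ are those of \cite{BCD}. The
relation $a\lesssim a'$ stands for $a\leq Ca'$, and $a\sim a'$ for
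$a\lesssim a'\lesssim a$. The constant depends only on $K$ and on the exponents
involved, never on $T$ or $\xi$.

\section{Lagrangian formulation of \eqref{MHD}}\label{sec2}

Throughout the paper we set
\[
h:=b-e_3,\qquad h_0:=b_0-e_3,\qquad
\kappa:=\frac12\Bigl(\frac1p-\frac12\Bigr)\in\Bigl(0,\frac14\Bigr).
\]
The first step is to straighten the initial magnetic lines.

\begin{prop}\label{init}
There is $q\in(\frac32,2)$, depending only on $s_2$ and $p$, such that the
following holds. Under the hypotheses of Theorem \ref{main} with $c_0$ small,
there is a volume preserving $C^1$ diffeomorphism $X_0(y)=y+Y_0(y)$ of $\R^3$
with $\p_3X_0=b_0\circ X_0$. With $Y_1:=u_0\circ X_0$, one has
\begin{equation}\label{data}
\|Y_0\|_{L^q\cap H^{s_1+2+2\kappa}}
+\|Y_1\|_{L^q\cap H^{s_1+1}\cap\dH^{s_2}}\lesssim\eta .
\end{equation}
\end{prop}

We prove this in Appendix \ref{appB}. In terms of $h$ and the total pressure
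$P:=\Pi+\frac12|b|^2$, the evolution equations in \eqref{MHD} are
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_th+u\cdot\na h=\p_3u+h\cdot\na u,\\
&\p_tu+u\cdot\na u-\Delta u+\na P=\p_3h+\dv(h\otimes h).
\end{aligned}\right.
\end{equation}
Since $\p_3h$ is divergence free, it does not contribute to $P$, and
\begin{equation}\label{press}
\na P=\na\Delta^{-1}\dv\dv(h\otimes h-u\otimes u).
\end{equation}

Consider a solution of \eqref{euler}--\eqref{press} on $[0,T]$ with
\begin{equation}\label{reg}
(u,h)\in C([0,T];H^s),\qquad \na u\in L^2_T(H^s).
\end{equation}
As $s>\frac52$, both $u$ and $h$ are of class $C^1$ in $x$. Let $\varphi_t$ be
the flow of $u$, and put
\[
X(t,y):=\varphi_t(X_0(y))=:y+Y(t,y),\qquad A:=(\Id+\na Y)^{-1},
\]
where $(\na Y)_{ij}=\p_jY^i$. Each $X(t)$ preserves volume. Hence $A$ is the
adjugate of $\Id+\na Y$, and the entries of $A-\Id$ are polynomials in $\na Y$
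without constant term.

The vectors $\p_3X$ and $b\circ X$ both solve the linear equation
$\p_tv=((\na u)\circ X)\,v$. They agree at $t=0$ by Proposition \ref{init}, so
they agree for all $t$. Therefore
\begin{equation}\label{Z}
Z:=(Y_t,\p_3Y)=(u,h)\circ X,\qquad
(b\cdot\na b)\circ X=\p_3(b\circ X)=\p_3^2Y .
\end{equation}
The chain rule gives $(\na g)\circ X=A^T\na(g\circ X)$. Changing variables in
the weak form of the Laplacian, we get $(\Delta u)\circ X=\dv(AA^T\na Y_t)$.
Thus $Y$ solves \eqref{lin} with
\begin{equation}\label{f}
f=\dv\bigl((AA^T-\Id)\na Y_t\bigr)-(\na P)\circ X .
\end{equation}

Let $\e\in(0,\kappa)$ be the number fixed in \eqref{eps} below. We introduce
the weights
\[
w_+(t):=(1+t)^{\frac{1+\e}2},\qquad w_-(t):=t^{\frac{1-\e}2},
\]
and the functional
\begin{equation}\label{ET}
\begin{split}
\cE_T:={}&\|w_+\na Z\|_{L^\infty_T(H^{s_1})}
+\|w_+\na^2Y_t\|_{L^2_T(H^{s_1})}\\
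&+\|w_-\na Z\|_{L^\infty_T(H^{s_1+\kappa})}
+\|w_-\na^2Y_t\|_{L^2_T(H^{s_1+\kappa})}.
\end{split}
\end{equation}
Note that $1/w_+\in L^2(\R^+)$. Theorem \ref{main} will follow from the next
a priori estimate.

\begin{thm}\label{lag}
Under the hypotheses of Theorem \ref{main}, with $c_0$ small independently of
$T$, every solution in the class \eqref{reg} satisfies
\begin{equation}\label{lagest}
\cE_T+\|\na^2Y\|_{L^\infty_T(H^{s_1})}
+\|Z\|_{L^\infty_T(\dH^{s_2})}+\|Z\|_{L^2_T(\dH^{s_2+1})}\lesssim\eta .
\end{equation}
\end{thm}

\noindent{\bf Scheme of the proof and organization of the paper.}
The slow Fourier modes of \eqref{lin} decay at a rate $\la$ of order
$\xi_3^2/|\xi|^2$. Their contribution to $\wh Y_t$ is about
$\la e^{-\la t}\wh Y_0$, and
\[
\int_0^\infty t^\alpha(\la e^{-\la t})^2\,dt=C_\alpha\la^{1-\alpha}.
\]
This suggests that the weight $w_-$ is harmless and that $w_+$ loses a small
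power of $\la$. The second line of \eqref{ET} pays for this loss. In exchange,
$\|\na^2Y\|_{H^{s_1+\kappa}}$ may grow like $t^{\e/2}$. In $f$ this norm is
only multiplied by a norm from the first line, which has the decay to spare.

Section \ref{sec3} lists the inequalities that we need. The linear estimate is
proved in Section \ref{sec4}, Theorem \ref{lag} in Section \ref{sec5}, and
Theorem \ref{main} in Section \ref{sec6}. Two appendices contain the proofs of
a composition lemma and of Proposition \ref{init}.

\section{Preliminary}\label{sec3}

\subsection{Quoted results}
Besides the usual embedding and interpolation theorems, the Hausdorff--Young
inequality and the $L^r$ boundedness of the Riesz transforms for $1<r<\infty$,
we use three classical estimates. The first is the fractional Leibniz rule
\cite{KP,GO}: for $\sigma>0$,
\begin{equation}\label{leib}
\|ag\|_{\dH^\sigma}\lesssim\|a\|_{L^\infty}\|g\|_{\dH^\sigma}
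+\|a\|_{\dH^\sigma}\|g\|_{L^\infty},
\end{equation}
and likewise with $H^\sigma$ in place of $\dH^\sigma$. The second is the
commutator estimate \cite{KP,KPV,Li}: for $\sigma>1$ and
$\Lambda:=(1-\Delta)^{1/2}$,
\begin{equation}\label{comm}
\|\Lambda^\sigma(ag)-a\Lambda^\sigma g\|_{L^2}\lesssim
\|\na a\|_{L^\infty}\|g\|_{H^{\sigma-1}}
+\|\Lambda^\sigma a\|_{L^6}\|g\|_{L^3}.
\end{equation}
The third is the estimate for the linear transport equation.

\begin{lem}[Theorems 3.14 and 3.19 of \cite{BCD}]\label{flow}
Let $1\leq r,\ell<\infty$ and $\sigma>1+\frac3r$. Let $V$ be the sum of a
constant vector and a vector field in $L^2_T(B^\sigma_{r,\ell})$, and let
$\psi_t$ be its flow. Then for $0\leq t\leq T$,
\[
\|g\circ\psi_t\|_{B^\sigma_{r,\ell}}\leq
C\exp\bigl(C\|\na V\|_{L^1_T(B^{\sigma-1}_{r,\ell})}\bigr)
\|g\|_{B^\sigma_{r,\ell}} .
\]
\end{lem}

The cited theorems apply because $g\circ\psi_t$ is the value at time $0$ of the
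solution of $(\p_{t'}+V\cdot\na)\theta=0$ which equals $g$ at time $t$.

\subsection{Products and compositions}
Let $\rho>\frac12$. Sobolev embedding gives, for $g\in H^{\rho+1}$,
\begin{equation}\label{sob}
\|g\|_{L^\infty}+\|\na g\|_{L^3}\lesssim\|\na g\|_{H^\rho}.
\end{equation}

\begin{lem}\label{product}
For $\sigma\geq0$ and $a,g\in H^{\rho+1}\cap H^{\sigma+1}$,
\begin{equation}\label{prod}
\|\na(ag)\|_{L^{\frac32}\cap H^\sigma}\lesssim
\|\na a\|_{H^\rho}\|\na g\|_{H^\sigma}+\|\na a\|_{H^\sigma}\|\na g\|_{H^\rho}.
\end{equation}
For $0\leq\sigma\leq\rho+1$, $a\in H^{\rho+1}$ and $g\in H^\sigma$,
\begin{equation}\label{mult}
\|ag\|_{H^\sigma}\lesssim\|\na a\|_{H^\rho}\|g\|_{H^\sigma}.
\end{equation}
\end{lem}

\begin{proof}
The $L^{3/2}$ part of \eqref{prod} follows from H\"older's inequality and
$\|a\|_{L^6}\lesssim\|\na a\|_{L^2}$. The $H^\sigma$ part follows from
\eqref{sob} and from \eqref{leib} at the orders $1$ and $\sigma+1$. Inequality
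\eqref{mult} holds for $\sigma=0$ by \eqref{sob}, then for $\sigma=\rho+1$ by
\eqref{prod}, and in between by interpolation.
\end{proof}

Let $M$ be a fixed polynomial in $\na Y$ without constant term, and suppose
that $\|\na^2Y\|_{H^\rho}\leq1$. By \eqref{prod} and induction on the degree,
\begin{equation}\label{poly}
\|\na M\|_{H^\sigma}\lesssim\|\na^2Y\|_{H^\sigma}\qquad
\text{if }\sigma\geq\rho\text{ and }Y\in H^{\sigma+2}.
\end{equation}

\begin{lem}\label{compo}
Let $X(y)=y+Y(y)$ be a volume preserving $C^1$ diffeomorphism of $\R^3$ with
$Y\in H^{\rho+2}$ and $\|\na^2Y\|_{H^\rho}\leq1$. Then
\begin{align}
\|g\circ X\|_{\dH^\sigma}&\sim\|g\|_{\dH^\sigma}
&&\text{for }|\sigma|\leq1,\label{c1}\\
\|g\circ X\|_{H^\sigma}&\sim\|g\|_{H^\sigma}
&&\text{for }0\leq\sigma\leq\rho+2,\label{c2}\\
\|\na(g\circ X)\|_{H^\sigma}&\sim\|\na g\|_{H^\sigma}
&&\text{for }0\leq\sigma\leq\rho+1,\label{c3}\\
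\|\na^2g\|_{H^\rho}&\lesssim\|\na^2(g\circ X)\|_{H^\rho}
&&\text{for }g\in H^{\rho+2}.\label{c4}
\end{align}
\end{lem}

The proof is given in Appendix \ref{appA}.

\section{Time-weighted estimates for the linearized system}\label{sec4}

In this section $Y\in H^2(0,T;L^2)\cap H^1(0,T;H^2)$ is any solution of
\eqref{lin}, and $Z=(Y_t,\p_3Y)$.

\subsection{The estimate of one Fourier mode}
For almost every $\xi$ we have $\xi_3\neq0$ and
\begin{equation}\label{ode}
\wh Y_{tt}+|\xi|^2\wh Y_t+\xi_3^2\wh Y=\wh f\quad\text{on }(0,T).
\end{equation}
Fix such a $\xi$ and set $\la:=\xi_3^2/\w\xi^2$, $W:=\wh Y_t+|\xi|^2\wh Y$, and
\begin{gather*}
E:=|\xi|^2\bigl(|\wh Y_t|^2+\xi_3^2|\wh Y|^2\bigr),\qquad
D:=|\xi|^4|\wh Y_t|^2,\\
G:=|\wh Y_t|^2+|W|^2+2\xi_3^2|\wh Y|^2 .
\end{gather*}
Thus $E=|\wh{\na Z}|^2$ and $D=|\wh{\na^2Y_t}|^2$. Multiplying \eqref{ode} by
the conjugates of $\wh Y_t$ and of $W$, we find
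\begin{align*}
\tfrac12\bigl(|\wh Y_t|^2+\xi_3^2|\wh Y|^2\bigr)'+|\xi|^2|\wh Y_t|^2
&=\operatorname{Re}\bigl(\wh f\cdot\overline{\wh Y_t}\bigr),\\
\tfrac12\bigl(|W|^2+\xi_3^2|\wh Y|^2\bigr)'+|\xi|^2\xi_3^2|\wh Y|^2
&=\operatorname{Re}\bigl(\wh f\cdot\overline W\bigr).
\end{align*}
The first identity times $2|\xi|^2$, and twice the sum of the two identities,
give
\begin{equation}\label{EG}
E'+D\leq|\wh f|^2,\qquad G'+2E\leq3|\wh f|\,G^{\frac12}.
\end{equation}
Moreover $G\leq3|\wh Y_t|^2+2(|\xi|^4+\xi_3^2)|\wh Y|^2$, while
$\la\leq|\xi|^2$ and $\la|\xi|^2\leq\xi_3^2$. Hence
\begin{equation}\label{coer}
\tfrac14\la G\leq E\leq|\xi|^2G,\qquad
G(0)\lesssim|\wh Y_1|^2+\w\xi^4|\wh Y_0|^2 .
\end{equation}

Put $\tau:=t+\w\xi^{-2}$ and, for $\alpha\geq0$,
\[
I_\alpha:=\sup_{[0,T]}\tau^\alpha E+\int_0^T\tau^\alpha D\,dt,\qquad
J_\alpha:=\w\xi^{2-2\alpha}G(0)+\int_0^T\tau^\alpha|\wh f|^2\,dt .
\]

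\begin{lem}\label{mode}
For $0<\e\leq\frac12$ one has
\[
I_0\lesssim E(0)+\int_0^T|\wh f|^2\,dt,\qquad
I_{1-\e}\lesssim J_{1-\e},\qquad
I_{1+\e}\lesssim J_{1+\e}+\la^{-2\e}J_{1-\e}.
\]
\end{lem}

\begin{proof}
By the first inequality in \eqref{EG},
\[
(\tau^\alpha E)'+\tau^\alpha D\leq\tau^\alpha|\wh f|^2
+\alpha\tau^{\alpha-1}E .
\]
For $\alpha=0$ this gives the first claim. Let now $\alpha=1\pm\e$. Since
$\tau(0)^\alpha E(0)\leq\w\xi^{2-2\alpha}G(0)$, we get
\begin{equation}\label{m1}
I_\alpha\lesssim J_\alpha+\int_0^T\tau^{\alpha-1}E\,dt .
\end{equation}
To bound the last integral we multiply the second inequality in \eqref{EG} by
$\tau^{\alpha-1}$ and use Young's inequality:
\begin{equation}\label{m2}
(\tau^{\alpha-1}G)'+2\tau^{\alpha-1}E\leq
\Bigl(\alpha-1+\frac\e2\Bigr)\tau^{\alpha-2}G
+\frac5\e\,\tau^\alpha|\wh f|^2 .
\end{equation}
For $\alpha=1-\e$ the coefficient of $\tau^{\alpha-2}G$ is $-\e/2$, so that
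\begin{equation}\label{m3}
\int_0^T\bigl(\tau^{-\e}E+\tau^{-1-\e}G\bigr)\,dt\lesssim J_{1-\e}.
\end{equation}
With \eqref{m1}, this proves the second claim.

For $\alpha=1+\e$ the coefficient is less than $1$. If $\la\tau\geq4$, then
$G/\tau\leq E$ by \eqref{coer}. If not, then $\tau^{2\e}\leq(4/\la)^{2\e}$. In
both cases
\[
\tau^{\e-1}G\leq\tau^\e E+(4/\la)^{2\e}\tau^{-1-\e}G .
\]
The first term on the right is absorbed by the left side of \eqref{m2}, and the
integral of the second is bounded by \eqref{m3}. Thus
$\int_0^T\tau^\e E\,dt\lesssim J_{1+\e}+\la^{-2\e}J_{1-\e}$, and \eqref{m1}
gives the third claim.
\end{proof}

\subsection{The estimate of $\cE_T$}
With $q$ as in Proposition \ref{init}, we define $m>2$, $\delta$ and
$\e\in(0,\kappa)$ by
\begin{equation}\label{eps}
\frac1m:=\frac1q-\frac12,\qquad \delta:=\frac1{4m},\qquad
\e:=\frac{\kappa\delta}{s_1+6+\kappa}.
\end{equation}

\begin{prop}\label{linear}
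The solution of \eqref{lin} satisfies
\begin{equation}\label{l1}
\begin{split}
\cE_T\lesssim{}&\|Y_0\|_{L^q\cap H^{s_1+2+2\kappa}}
+\|Y_1\|_{L^q\cap H^{s_1+1}}\\
&+\|w_+f\|_{L^2_T(L^q\cap H^{s_1})}+\|w_-f\|_{L^2_T(H^{s_1+\kappa})}
\end{split}
\end{equation}
and
\begin{equation}\label{l2}
\|Z\|_{L^\infty_T(\dH^{s_2})}+\|Z\|_{L^2_T(\dH^{s_2+1})}\lesssim
\|Y_0\|_{H^2}+\|Y_1\|_{\dH^{s_2}}+\|f\|_{L^1_T(\dH^{s_2})}.
\end{equation}
\end{prop}

\begin{proof}
Let $N$ be the right side of \eqref{l1}. We have
$w_+^2\lesssim1+\tau^{1+\e}$ and $w_-^2\leq\tau^{1-\e}$. Plancherel's theorem
and Lemma \ref{mode} therefore give
\begin{equation}\label{l3}
\begin{split}
\cE_T^2\lesssim{}&\int\w\xi^{2s_1}
\Bigl(E(0)+\int_0^T|\wh f|^2\,dt+J_{1+\e}\Bigr)d\xi\\
&+\int\bigl(\w\xi^{2s_1+2\kappa}+\la^{-2\e}\w\xi^{2s_1}\bigr)J_{1-\e}\,d\xi .
\end{split}
\end{equation}
Since $\tau^{1+\e}\leq w_+^2$, the first line is $\lesssim N^2$ by the
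definition of $E$ and \eqref{coer}. Since
$\tau^{1-\e}\leq w_-^2+\w\xi^{2\e-2}$ and $\kappa+\e\leq2\kappa\leq1$, we also
have
\begin{equation}\label{l4}
\begin{split}
\int\w\xi^{2s_1+2\kappa}J_{1-\e}\,d\xi\lesssim{}&
\|Y_0\|_{H^{s_1+2+2\kappa}}^2+\|Y_1\|_{H^{s_1+1}}^2\\
&+\|w_-f\|_{L^2_T(H^{s_1+\kappa})}^2+\|f\|_{L^2_T(H^{s_1})}^2\lesssim N^2 .
\end{split}
\end{equation}

There remains the term with $\la^{-2\e}$. Either $\la^{-\e}\leq\w\xi^\kappa$,
or $\w\xi<\la^{-\e/\kappa}$. In the second case
$\la^{-\e}\w\xi^{s_1+6}\leq\la^{-\delta}$ by the choice of $\e$. Hence
\[
\la^{-2\e}\w\xi^{2s_1}\leq\w\xi^{2s_1+2\kappa}+\w\xi^{-6}\mu^2,\qquad
\mu:=\la^{-\delta}\w\xi^{-3}.
\]
The first term is covered by \eqref{l4}. The function
$\mu^m=|\xi_3|^{-1/2}\w\xi^{1/2-3m}$ is integrable on $\R^3$. By the H\"older
and Hausdorff--Young inequalities,
\[
\|\mu\wh g\|_{L^2}\leq\|\mu\|_{L^m}\|\wh g\|_{L^{q'}}\lesssim\|g\|_{L^q}.
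\]
As $\w\xi^{-6}J_{1-\e}\lesssim|\wh Y_0|^2+|\wh Y_1|^2
+\int_0^Tw_+^2|\wh f|^2\,dt$, we obtain
\[
\int\w\xi^{-6}\mu^2J_{1-\e}\,d\xi\lesssim
\|Y_0\|_{L^q}^2+\|Y_1\|_{L^q}^2+\|w_+f\|_{L^2_T(L^q)}^2\lesssim N^2 .
\]
This proves \eqref{l1}.

Finally, the second inequality in \eqref{EG} implies
\[
\sup_{[0,T]}G^{\frac12}+\Bigl(\int_0^TE\,dt\Bigr)^{\frac12}\lesssim
|\wh Y_1|+(|\xi|+|\xi|^2)|\wh Y_0|+\int_0^T|\wh f|\,dt .
\]
Here $|\wh Z|^2\leq G$ and $|\xi|^2|\wh Z|^2=E$. We multiply by $|\xi|^{s_2}$,
take the $L^2$ norm in $\xi$ and use Minkowski's inequality to get \eqref{l2}.
\end{proof}

\section{The proof of Theorem \ref{lag}}\label{sec5}

\subsection{Regularity of $Y$ and the estimate of $f$}
We first check that the norms in \eqref{ET} are finite. By \eqref{reg},
$u\in L^\infty_T(H^{s_1+2})\cap L^2_T(H^{s_1+3})$. Apply Lemma \ref{flow} to
$\varphi_t$, and apply \eqref{c2} with $\rho=s_1+\kappa$ to $X_0$, as
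\eqref{data} permits for small $c_0$. This gives
\[
\|g\circ X(t)\|_{H^\sigma}\leq C_{T,u}\|g\|_{H^\sigma}
\qquad\text{for }s_1+2\leq\sigma\leq s_1+2+\kappa .
\]
Hence $Y_t=u\circ X$ lies in
$L^\infty_T(H^{s_1+2})\cap L^2_T(H^{s_1+2+\kappa})$, and
$Y\in C([0,T];H^{s_1+2+\kappa})$. Also
$Y_{tt}=(\Delta u+b\cdot\na b-\na P)\circ X\in L^\infty_T(L^2)$, so that
$Y_t\in C([0,T];H^{s_1+1+\kappa})$ by interpolation. It follows that Proposition
\ref{linear} applies to $Y$, and that $T'\mapsto\cE_{T'}$ is finite and
continuous on $[0,T]$. Its value at $T'=0$ is
$\|\na(Y_1,\p_3Y_0)\|_{H^{s_1}}\lesssim\eta$.

\begin{lem}\label{source}
Let $\sigma\in\{s_1,s_1+\kappa\}$. At almost every time for which
$\|\na^2Y\|_{H^{s_1}}\leq1$, the function $f$ given by \eqref{f} satisfies
\begin{equation}\label{fest}
\begin{split}
\|f\|_{L^{\frac32}\cap H^\sigma}\lesssim{}&
\|\na^2Y\|_{H^{s_1}}\|\na^2Y_t\|_{H^\sigma}
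+\|\na^2Y\|_{H^\sigma}\|\na^2Y_t\|_{H^{s_1}}\\
&+\|\na Z\|_{H^{s_1}}\|\na Z\|_{H^\sigma}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We take $\rho=s_1$ in Section \ref{sec3}. By \eqref{prod} and \eqref{poly}, the
first term of \eqref{f} is bounded by the first line of \eqref{fest}. By
\eqref{press}, $\na P$ is obtained by applying Riesz transforms to
$\na(h\otimes h-u\otimes u)$. So \eqref{prod} gives
\begin{equation}\label{Pest}
\|\na P\|_{L^{\frac32}\cap H^\sigma}\lesssim
\|\na(u,h)\|_{H^{s_1}}\|\na(u,h)\|_{H^\sigma}.
\end{equation}
Composition with $X$ preserves the $L^{3/2}$ norm. By \eqref{c2}, \eqref{c3}
and \eqref{Z}, we may replace $\na P$ by $(\na P)\circ X$ and $(u,h)$ by $Z$ in
\eqref{Pest}.
\end{proof}

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem \ref{lag}]
Let $T'\leq T$ be such that $\cE_{T'}\leq\eta_0$, where $\eta_0$ is a small
constant to be chosen. We integrate $\na^2Y_t$ in time and use the
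Cauchy--Schwarz inequality. Since $\|1/w_+\|_{L^2(\R^+)}\lesssim1$ and
$\|1/w_-\|_{L^2(0,t)}\lesssim t^{\e/2}$, we get for $t\leq T'$
\begin{equation}\label{Yest}
\begin{split}
\|\na^2Y(t)\|_{H^{s_1}}&\lesssim\eta+\cE_{T'},\\
\|\na^2Y(t)\|_{H^{s_1+\kappa}}&\lesssim(1+t)^{\frac\e2}(\eta+\cE_{T'}).
\end{split}
\end{equation}
In particular Lemma \ref{source} applies on $[0,T']$ if $c_0$ and $\eta_0$ are
small. We also have
\[
\|\na Z\|_{L^2_{T'}(H^{s_1})}\lesssim\cE_{T'},\qquad
(1+t)^{\frac\e2}w_-\leq w_+ .
\]
Multiply \eqref{fest} by $w_+$ when $\sigma=s_1$ and by $w_-$ when
$\sigma=s_1+\kappa$, and take the $L^2$ norm in time. The bounds above give
\begin{equation}\label{ftot}
\|w_+f\|_{L^2_{T'}(L^{\frac32}\cap H^{s_1})}
+\|w_-f\|_{L^2_{T'}(H^{s_1+\kappa})}\lesssim(\eta+\cE_{T'})\,\cE_{T'} .
\end{equation}
As $L^{3/2}\cap L^2\hookrightarrow L^q$, we deduce from \eqref{l1},
\eqref{data} and \eqref{ftot} that
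\[
\cE_{T'}\leq C_1\eta+C_1(\eta+\cE_{T'})\,\cE_{T'} .
\]
We may assume that $C_1$ also bounds the initial value, $\cE_0\leq C_1\eta$.
Choose $\eta_0$ and then $c_0$ so small that $C_1(c_0+\eta_0)\leq\frac12$ and
$4C_1c_0\leq\eta_0$. Then $\cE_{T'}\leq\eta_0$ implies
$\cE_{T'}\leq2C_1\eta\leq\eta_0/2$. By continuity, $\cE_T\leq2C_1\eta$.

The bound for $\na^2Y$ in \eqref{lagest} now follows from \eqref{Yest}. By the
dual Sobolev embedding $L^{3/2}\hookrightarrow\dH^{-1/2}$,
\begin{equation}\label{emb}
L^{\frac32}\cap H^{s_1}\hookrightarrow\dH^{s_2}\cap\dH^{s_1}.
\end{equation}
Hence \eqref{ftot} gives $\|f\|_{L^1_T(\dH^{s_2})}\lesssim\eta^2$. The last two
norms in \eqref{lagest} are then bounded by \eqref{l2} and \eqref{data}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec6}

We need the classical local theory together with a continuation criterion.

\begin{prop}\label{local}
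Let $s\geq s_1+2$, and let $u_0,h_0\in H^s$ be divergence free. Then
\eqref{euler}--\eqref{press} has a unique maximal solution on some interval
$[0,T^*)$ which satisfies \eqref{reg} for all $T<T^*$. If
\begin{equation}\label{crit}
\int_0^{T^*}\bigl(\|\na u\|_{L^\infty}+\|\na(u,h)\|_{H^{s_1}}^2\bigr)\,dt
<\infty,
\end{equation}
then $T^*=\infty$ and $(u,h)\in L^\infty(\R^+;H^s)$.
\end{prop}

\begin{proof}
Apply $\Lambda^s$ to \eqref{euler} and take the $L^2$ inner product with
$\Lambda^s(h,u)$. The pressure drops out and the terms $\p_3u$, $\p_3h$ cancel.
For the transport terms we use $\dv u=0$, \eqref{comm} and
$\|\Lambda^su\|_{L^6}\lesssim\|\na u\|_{H^s}$. For $h\cdot\na u$ we use
\eqref{leib}, and we do the same for $\dv(h\otimes h)$ after an integration by
parts. The result is
\begin{multline*}
\frac12\frac d{dt}\|(u,h)\|_{H^s}^2+\|\na u\|_{H^s}^2\lesssim
\|\na u\|_{L^\infty}\|(u,h)\|_{H^s}^2\\
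+\bigl(\|h\|_{L^\infty}+\|\na(u,h)\|_{L^3}\bigr)\|\na u\|_{H^s}\|(u,h)\|_{H^s}.
\end{multline*}
This computation is legitimate in the class \eqref{reg}, because $\Lambda^sh$
solves a transport equation with a Lipschitz field and a source in
$L^1_T(L^2)$. By \eqref{sob} and Young's inequality,
\begin{equation}\label{Hs}
\frac d{dt}\|(u,h)\|_{H^s}^2+\|\na u\|_{H^s}^2\lesssim
\bigl(\|\na u\|_{L^\infty}+\|\na(u,h)\|_{H^{s_1}}^2\bigr)\|(u,h)\|_{H^s}^2 .
\end{equation}
Since $H^s\hookrightarrow W^{1,\infty}$, the $L^2$ energy estimate for the
difference of two solutions and Gronwall's lemma give uniqueness.

Existence follows by Friedrichs' method, as in \cite{FMRR}. Truncate the data
and the nonlinear terms to the frequencies $|\xi|\leq n$. The approximate
solutions obey \eqref{Hs}, whose right side is
$\lesssim1+\|(u,h)\|_{H^s}^4$. They are therefore bounded in the norms of
\eqref{reg} on a time interval which depends only on $\|(u_0,h_0)\|_{H^s}$. The
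$L^2$ estimate for differences shows that they converge in $C([0,T];L^2)$, and
the limit is a solution. The limit $u$ is continuous in $H^s$ because
$u\in L^2_T(H^{s+1})$ and $\p_tu\in L^2_T(H^{s-1})$. So is $h$, which solves a
transport equation with source $b\cdot\na u\in L^2_T(H^s)$; see Theorem 3.19 of
\cite{BCD}.

Under \eqref{crit}, inequality \eqref{Hs} and Gronwall's lemma bound the $H^s$
norm on $[0,T^*)$. If $T^*$ were finite, the solution could then be continued
beyond $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $u_0\in H^s$, since $u_0\in\dH^{s_2}$ and $\na u_0\in H^{s-1}$. Let
$(u,h)$ be the solution given by Proposition \ref{local}. Theorem \ref{lag}
holds for every $T<T^*$. In particular $\|\na^2Y(t)\|_{H^{s_1}}\leq1$ for small
$c_0$, so Lemma \ref{compo} applies to $X(t)$ with $\rho=s_1$. By \eqref{Z},
\eqref{c1}, \eqref{c3} and \eqref{c4}, estimate \eqref{lagest} yields
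\begin{equation}\label{final}
\begin{split}
&\|w_+\na(u,h)\|_{L^\infty_T(H^{s_1})}+\|w_+\na^2u\|_{L^2_T(H^{s_1})}\\
&\qquad+\|(u,h)\|_{L^\infty_T(\dH^{s_2})}+\|(u,h)\|_{L^2_T(\dH^{s_2+1})}
\lesssim\eta .
\end{split}
\end{equation}
As $1/w_+\in L^2(\R^+)$, it follows that
\begin{equation}\label{final2}
\|\na(u,h)\|_{L^2_T(H^{s_1})}+\|\na^2u\|_{L^1_T(H^{s_1})}\lesssim\eta .
\end{equation}
Moreover, since $2<\frac52<s_1+2$,
\[
\|\na u\|_{L^\infty}+\|u\|_{\dH^{s_1+2}\cap\dB^{\frac52}_{2,1}}
\lesssim\|\na^2u\|_{H^{s_1}} .
\]
Thus \eqref{crit} holds and $T^*=\infty$. Letting $T\to\infty$ in
\eqref{final} and \eqref{final2}, we obtain all the bounds for $u$ and $b-e_3$
in \eqref{est}.

For the pressure we write $\na\Pi=\na P-\frac12\na|h|^2-\na h^3$, where $h^3$
is the third component of $h$. By \eqref{press} and the algebra property of
$H^s$, $\na\Pi\in C([0,\infty);H^{s-1})$. By \eqref{Pest}, \eqref{prod} and
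\eqref{emb},
\[
\|\na\Pi\|_{\dH^{s_1}\cap\dH^{s_2}}\lesssim
\|\na(u,h)\|_{H^{s_1}}^2+\|h\|_{\dH^{s_1+1}\cap\dH^{s_2+1}} .
\]
The right side is $\lesssim\eta$ in $L^2(\R^+)$ by \eqref{final} and
\eqref{final2}. This completes \eqref{class} and \eqref{est}. Any solution in
the class \eqref{class} satisfies \eqref{press} and \eqref{reg}, so uniqueness
follows from Proposition \ref{local}.
\end{proof}

\appendix

\section{The proof of Lemma \ref{compo}}\label{appA}

Let $A=(\na X)^{-1}$. The entries of $\na X-\Id$ and of $A-\Id$ are polynomials
in $\na Y$ without constant term. By \eqref{poly} and \eqref{mult},
multiplication by these entries is bounded on $H^\sigma$ for
$0\leq\sigma\leq\rho+1$. Since $(\na g)\circ X=A^T\na(g\circ X)$, we get
\begin{equation}\label{chain}
\|\na(g\circ X)\|_{H^\sigma}\sim\|(\na g)\circ X\|_{H^\sigma}
\qquad\text{for }0\leq\sigma\leq\rho+1 .
\end{equation}
The maps $g\mapsto g\circ X$ and $g\mapsto g\circ X^{-1}$ are isometries of
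$L^2$, adjoint to each other. By \eqref{chain} with $\sigma=0$ they are bounded
on $\dH^1$, hence on $\dH^{-1}$ by duality. Interpolation gives \eqref{c1}, and
also \eqref{c2} for $0\leq\sigma\leq1$.

If \eqref{c2} holds for some $\sigma\leq\rho+1$, then \eqref{chain} gives
\eqref{c3} for the same $\sigma$, and hence \eqref{c2} for $\sigma+1$. So
\eqref{c2} and \eqref{c3} follow by induction. Finally, \eqref{c3} applied to
$\na g$, together with \eqref{prod} and \eqref{poly}, gives
\[
\|\na^2g\|_{H^\rho}\lesssim\bigl\|\na\bigl(A^T\na(g\circ X)\bigr)\bigr\|_{H^\rho}
\lesssim\|\na^2(g\circ X)\|_{H^\rho}.
\]
This is \eqref{c4}.\qed

\section{The proof of Proposition \ref{init}}\label{appB}

Put $r:=s_1+\frac3p+\frac12>1+\frac3p$. Then $h_0\in B^r_{p,1}$ is of class
$C^1$ with bounded gradient, and $|h_0|\leq\frac12$ if $c_0$ is small. Let
$\Phi_t$ be the flow of $b_0$. It preserves volume, and along each trajectory
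the third coordinate increases at a rate at least $\frac12$.

\medskip\noindent{\bf Step 1.} {\it Construction of $X_0$.}
Since $b_0=e_3$ for $x_3\leq-K$, the point
\[
X_0(y):=\Phi_R(y-Re_3),\qquad R\geq y_3+K,
\]
does not depend on the choice of $R$. On each half space $\{y_3<R-K\}$, the map
$X_0$ agrees with a volume preserving $C^1$ diffeomorphism. It is therefore
injective, with Jacobian $1$. It is onto: given $x$, the point $\Phi_{-R}(x)$
lies in $\{x_3\leq-K\}$ for large $R$, and then $x=X_0(\Phi_{-R}(x)+Re_3)$.
From the definition, $X_0(y+te_3)=\Phi_t(X_0(y))$. Hence
$\p_3X_0=b_0\circ X_0$.

Clearly $Y_0=0$ for $y_3\leq-K$, so
\[
Y_0(y_h,y_3)=\int_{-\infty}^{y_3}h_0(X_0(y_h,t))\,dt .
\]
The trajectory $t\mapsto X_0(y_h,t)$ crosses $\R^2\times\{0\}$ and eventually
leaves the support of $h_0$. By admissibility, $Y_0(y_h,t)=0$ for large $t$.
But $t\mapsto(y_h,t)$ is a trajectory of $b_0$ on all of $[K,\infty)$. By
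uniqueness of trajectories, $Y_0=0$ for $y_3\geq K$.

\medskip\noindent{\bf Step 2.} {\it The estimate of $Y_0$.}
Let $\chi\in C_c^\infty((-K-1,K+1))$ be equal to $1$ on $[-K,K]$, and let
$R=2K+1$. By Step 1,
\[
Y_0(y)=\chi(y_3)\int_0^R(h_0\circ\Phi_t)(y-Re_3)\,dt,\qquad
\p_3Y_0(y)=\chi(y_3)\,(h_0\circ\Phi_R)(y-Re_3).
\]
Translations and multiplication by $\chi(y_3)$ are bounded on $B^r_{p,1}$.
Lemma \ref{flow} with $V=b_0$ therefore gives
\[
\|Y_0\|_{B^r_{p,1}}+\|\p_3Y_0\|_{B^r_{p,1}}\lesssim\eta .
\]
The bound on $\p_3Y_0$ improves the usual embedding into $L^2$ based spaces.
Indeed, for $j\geq-1$ the function
$\w{\xi_3}^{-1}{\bf 1}_{\{|\xi_h|\leq C2^j\}}$ has norm
$\lesssim2^{4\kappa j}$ in $L^{1/(2\kappa)}(\R^3)$, and
$2\kappa=\frac1p-\frac12$. By the H\"older and Hausdorff--Young inequalities,
\[
\|\Delta_jY_0\|_{L^2}\lesssim
2^{4\kappa j}\bigl\|\w{\xi_3}\wh{\Delta_jY_0}\bigr\|_{L^{p'}}\lesssim
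2^{4\kappa j}\bigl(\|\Delta_jY_0\|_{L^p}+\|\Delta_j\p_3Y_0\|_{L^p}\bigr).
\]
Since $r-4\kappa=s_1+2+2\kappa$, we conclude that
$\|Y_0\|_{L^p\cap H^{s_1+2+2\kappa}}\lesssim\eta$. This also bounds $Y_0$ in
$L^q$ for every $q\in[p,2]$.

\medskip\noindent{\bf Step 3.} {\it The estimate of $Y_1$.}
By \eqref{small} and Besov embedding,
$\|\na u_0\|_{L^p\cap H^{s_1}}\lesssim\eta$. Together with the $\dH^{s_2}$
bound, this gives $\|u_0\|_{H^{s_1+1}}\lesssim\eta$. Define $q\in(p,2)$ by
$\frac1q=\frac{1-\theta}2+\frac\theta p$, where $\theta>0$ is so small that
$q>\frac32$ and $\gamma:=-(1-\theta)s_2-\theta>0$. Then
\begin{align*}
\|\dot\Delta_ju_0\|_{L^q}&\leq
\|\dot\Delta_ju_0\|_{L^2}^{1-\theta}\|\dot\Delta_ju_0\|_{L^p}^\theta
\lesssim2^{\gamma j}\eta&&\text{for }j\leq0,\\
\|\dot\Delta_ju_0\|_{L^q}&\lesssim2^{-j}\|\na u_0\|_{L^q}\lesssim2^{-j}\eta
&&\text{for }j>0 .
\end{align*}
Summing over $j$, we get $\|u_0\|_{L^q}\lesssim\eta$. Composition with $X_0$
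preserves the $L^q$ norm. For small $c_0$ it is bounded on $\dH^{s_2}$ and on
$H^{s_1+1}$, by Step 2 and Lemma \ref{compo}. This proves \eqref{data}.\qed

\end{document}
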